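\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fcal}{\mathcal{F}}

\begin{document}

\title{A short proof of the bounds on reverse-free sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of words is reverse-free if no two positions carry distinct letters $a,b$ in one of its words and $b,a$ in another.
Cibulka proved that for $n \ge k$, the largest reverse-free subset of $[n]^k$ has size
$n^k k^{-k/2+O(k/\log k)}$, whether or not letters may repeat within a word.
We give a short elementary proof, with the explicit bounds $(n/(5\sqrt{k}))^k$ and $(14n/\sqrt{k})^k$.
The lower bound is the computation of one expected value.
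For the upper bound, we show that adding a $k$-th position multiplies the maximum size by at most $8n/\sqrt{k}$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$.
The elements $w=(w_1,\dots,w_k)$ of $[n]^k$ are called \emph{words} and the subsets of $[n]^k$ are called \emph{codes}.
A word whose $k$ letters are all different is \emph{repetition-free}; for $k=n$, these words are the permutations of $[n]$.
A \emph{reverse} of words $w$ and $x$ is a pair of positions $i,j$ such that
\[
w_i = x_j \neq w_j = x_i,
\]
and a code in which no two words have a reverse is \emph{reverse-free}.
We denote by $\overline{F}(n,k)$ the maximum size of a reverse-free code in $[n]^k$,
and by $F(n,k)$ the same maximum over codes of repetition-free words.

The study of these functions was started by F\"uredi, Kantor, Monti and Sinaimeri~\cite{FKMS}.
Cibulka~\cite{Cibulka} showed that whenever $n \ge k$,
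\begin{equation}
\label{eq:cibulka}
n^k k^{-k/2-O(k/\log k)} \le F(n,k) \le \overline{F}(n,k) \le n^k k^{-k/2+O(k/\log k)}.
\end{equation}
His is the only earlier proof that we know of.
We give a simpler one and state the result with explicit constants.

\begin{theorem}
\label{thm:main}
All integers $n \ge k \ge 1$ satisfy
\[
\left(\frac{n}{5\sqrt{k}}\right)^k \le F(n,k) \le \overline{F}(n,k) \le \left(\frac{14n}{\sqrt{k}}\right)^k.
\]
\end{theorem}

This gives~\eqref{eq:cibulka} in full, because $C^k = k^{k\log C/\log k}$ for $C>0$ and $k \ge 2$.
The middle inequality holds by definition.
The outer ones are Claim~\ref{cl:lb} in Section~\ref{sec:lb} and Corollary~\ref{cor:ub} in Section~\ref{sec:ub}.
The proofs rely on none of the cited results.

For permutations, the theorem says that $F(n,n)$ is within an exponential factor of $\sqrt{n!}$.
In~\cite{Cibulka}, the lower bound was also used to bound sets of permutations in which every two members have a reverse.
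Lindzey~\cite{Lindzey} has since shown, using characters of the symmetric group, that such a set has at most $2^{n-1}$ members.

A \emph{cell} is a pair $(i,a) \in [k]\times[n]$; it lies in \emph{row} $i$ and \emph{column} $a$.
We identify a word $w$ with the set of cells $\{(i,w_i) : i \in [k]\}$.
The words are then the sets with exactly one cell in each row.

\section{Lower Bound}
\label{sec:lb}

Two words with a reverse cover the four corners of a rectangle.
The construction in~\cite{Cibulka} therefore takes all permutations inside a set of cells with no rectangle.
It needs projective planes to build the set, the Egorychev--Falikman theorem on permanents to count the permutations,
a theorem on gaps between primes to cover all lengths, and a further step to pass to $n>k$.

We instead take a random set of cells and discard the words that contain a diagonal of one of its rectangles.
This is a form of the classical deletion method~\cite{AlonSpencer}.
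The surviving words resemble the local optima, with respect to swaps, of a random cost matrix.
Manthey and van Rhijn~\cite{MvR} bound the expected number of the analogous optima in the traveling salesman problem
from above by $\sqrt{n!}$ times an exponential factor.

\begin{claim}
\label{cl:lb}
If $n \ge k \ge 1$, then $F(n,k) \ge \bigl(n/(5\sqrt{k})\bigr)^k$.
\end{claim}

\begin{proof}
As $F(n,1)=n$, we may assume that $k \ge 2$.
Put each cell into a set $A$ independently with probability $1/\sqrt{k}$.
Call a repetition-free word $w$ \emph{good} if $w \subseteq A$
and there are no $i<j$ for which both $(i,w_j)$ and $(j,w_i)$ lie in $A$.

The good words form a reverse-free code.
Indeed, if good words $w$ and $x$ had a reverse on positions $i,j$,
then $(i,w_j)$ and $(j,w_i)$ would be cells of $x \subseteq A$, and $w$ would not be good.

For a fixed repetition-free word $w$, the $k^2$ cells $(i,w_j)$ are distinct.
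So $w$ is good with probability
\[
k^{-k/2}\left(1-\frac1k\right)^{k(k-1)/2} \ge (ek)^{-k/2},
\]
where we used $(1-1/k)^{k-1} \ge 1/e$.
The number of repetition-free words is
\[
n^k \prod_{i=0}^{k-1}\left(1-\frac in\right) \ge n^k \prod_{i=0}^{k-1}\left(1-\frac ik\right)
= n^k\,\frac{k!}{k^k} \ge \left(\frac ne\right)^k.
\]
Hence the expected number of good words is at least $\bigl(n/(e^{3/2}\sqrt{k})\bigr)^k$.
Some choice of $A$ gives at least this many, and $e^{3/2}<5$.
\end{proof}

\section{Upper Bound}
\label{sec:ub}

The \emph{support} of a code $\Fcal \subseteq [n]^k$ is the union of its words, viewed as sets of cells.
The \emph{density} of $\Fcal$ is the size of its support divided by $nk$.
For a set $T$ of cells, let $\Fcal_T = \{w \in \Fcal : T \subseteq w\}$.

We keep one idea from Cibulka's proof~\cite{Cibulka}, which builds on a method of Raz~\cite{Raz}.
Every rectangle in the support has a diagonal that lies in no word of the code,
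and so prescribing a suitable cell shrinks the support.
This is Lemma~\ref{lem:one}, in which rectangles are counted by the convexity argument of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.
Repeating such a step, as we do in Lemma~\ref{lem:many}, is also the basis of the Kleitman--Winston method (see~\cite{Samotij}).

The proof in~\cite{Cibulka} has to ensure that many words survive the repeated shrinking.
To this end it uses two kinds of steps, groups them into phases and tracks three parameters of the code.
We only need \emph{one} word to survive.
We remove the surviving words, pay for them with their subwords of length $k-1$, and apply induction to the rest of the code.
This is the same kind of argument that bounds the number of edges of a degenerate graph.

\begin{lemma}
\label{lem:one}
Let $\Fcal \subseteq [n]^k$ be a reverse-free code of density $\delta$, where $\delta^2 \ge 2/n$.
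Then for some cell $v$, the code $\Fcal_{\{v\}}$ is nonempty and has density at most $\delta(1-\delta^2/4)$.
\end{lemma}

\begin{proof}
Let $A$ be the support of $\Fcal$, and let $d_a$ be the number of its cells in column $a$.
For rows $i$ and $j$, possibly equal, let $C_{ij}$ be the set of columns $a$ with $(i,a),(j,a) \in A$.
By the Cauchy--Schwarz inequality, the average size of these $k^2$ sets is
\[
c = \frac{1}{k^2}\sum_{a=1}^n d_a^2 \ge \frac{|A|^2}{nk^2} = \delta^2 n \ge 2.
\]

Call an ordered pair of cells of $A$ \emph{avoided} if no word of $\Fcal$ contains both cells.
For any $a<b$ in $C_{ij}$, at least one of the pairs
\[
\bigl((i,a),(j,b)\bigr) \qquad\text{and}\qquad \bigl((i,b),(j,a)\bigr)
\]
is avoided.
For $i \ne j$ this holds because $\Fcal$ is reverse-free, and for $i=j$ because a word has only one cell in row $i$.
Either pair determines $i$, $j$ and $\{a,b\}$.
So by the convexity of $x(x-1)/2$, the number of avoided pairs is at least
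\[
\sum_{i,j \in [k]} \binom{|C_{ij}|}{2} \ge k^2\,\frac{c(c-1)}{2} \ge \frac{k^2c^2}{4}
\ge \frac{k^2\delta^4n^2}{4} = \frac{\delta^2}{4}|A|^2.
\]
Thus some $v \in A$ forms an avoided pair $(v,u)$ with at least $\delta^2|A|/4$ cells $u \in A$.
None of these cells is in the support of $\Fcal_{\{v\}}$, and this code is nonempty since $v \in A$.
\end{proof}

\begin{lemma}
\label{lem:many}
Let $n \ge k$ and let $\Fcal \subseteq [n]^k$ be a nonempty reverse-free code.
Then for some set $T$ of at most $k/2$ cells, the code $\Fcal_T$ is nonempty and has density at most $2/\sqrt{k}$.
\end{lemma}

\begin{proof}
Start with $T=\emptyset$.
As long as the density $\delta$ of $\Fcal_T$ exceeds $2/\sqrt{k}$, we have $\delta^2 \ge 2/n$,
and we add to $T$ the cell that Lemma~\ref{lem:one} gives for $\Fcal_T$.
The code $\Fcal_T$ stays nonempty, and its new density $\delta'$ satisfies
\[
\frac{1}{(\delta')^2} \ge \frac{1}{\delta^2(1-\delta^2/4)^2}
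\ge \frac{(1+\delta^2/4)^2}{\delta^2} \ge \frac{1}{\delta^2}+\frac12.
\]
So $1/\delta^2$ is at least $1$ at the start and grows by at least $1/2$ in each step.
We stop once it is at least $k/4$, which takes at most $k/2$ steps.
\end{proof}

The \emph{shadow} $\partial\Fcal$ of a code $\Fcal$ is the family of all sets obtained by deleting one cell from a word of $\Fcal$.

\begin{claim}
\label{cl:shadow}
If $n \ge k$ and $\Fcal \subseteq [n]^k$ is reverse-free, then
\[
|\partial\Fcal| \ge \frac{k^{3/2}}{8n}\,|\Fcal|.
\]
\end{claim}

\begin{proof}
We use induction on $|\Fcal|$; the empty code is trivial.
Take $T$ from Lemma~\ref{lem:many}.
Let $I$ be the set of rows with no cell of $T$, and let $r_i$ be the number of cells in row $i$ of the support of $\Fcal_T$.
Then $|I| \ge k/2$ and $\sum_{i \in I} r_i \le 2n\sqrt{k}$.

Fix $i \in I$ and delete the cell in row $i$ from every word of $\Fcal_T$.
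Each resulting set comes from at most $r_i$ words, and different rows $i$ give different sets.
By the Cauchy--Schwarz inequality, the number of members of $\partial\Fcal$ obtained in this way is at least
\[
\sum_{i \in I} \frac{|\Fcal_T|}{r_i} \ge \frac{|I|^2}{\sum_{i \in I} r_i}\,|\Fcal_T| \ge \frac{k^{3/2}}{8n}\,|\Fcal_T|.
\]
All of them contain $T$, so none belongs to the shadow of $\Fcal\setminus\Fcal_T$.
Since $\Fcal_T$ is nonempty, the induction hypothesis applies to $\Fcal\setminus\Fcal_T$
and gives at least $\frac{k^{3/2}}{8n}|\Fcal\setminus\Fcal_T|$ further members of $\partial\Fcal$.
\end{proof}

\begin{corollary}
\label{cor:ub}
If $n \ge k \ge 1$, then
\[
\overline{F}(n,k) \le \frac{(8n)^k}{\sqrt{k!}} \le \left(\frac{14n}{\sqrt{k}}\right)^k.
\]
\end{corollary}

\begin{proof}
Let $k \ge 2$ and let $\Fcal \subseteq [n]^k$ be reverse-free.
Deleting a fixed position from all words of $\Fcal$ leaves a reverse-free code in $[n]^{k-1}$.
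Hence $|\partial\Fcal| \le k\,\overline{F}(n,k-1)$, and Claim~\ref{cl:shadow} yields
\[
\overline{F}(n,k) \le \frac{8n}{\sqrt{k}}\;\overline{F}(n,k-1).
\]
As $\overline{F}(n,1)=n$, the first inequality follows by induction on $k$.
The second follows from $k! \ge (k/e)^k$ and $8\sqrt{e}<14$.
\end{proof}

\end{document}
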